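\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tbb}{\overline{tb}}

\begin{document}

\title[Uniform thickness of braided satellites]{Uniform thickness and Legendrian simplicity\\ of braided satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of knot types that are Legendrian simple and satisfy the uniform thickness property (UTP) is closed under every braided satellite operation whose braid, in the maximal Thurston--Bennequin framing of the companion, is positive and contains a half twist. These operations also preserve the UTP by itself. The closure theorem fails for every companion if the half twist is omitted. We also show that negative torus knots have solid tori, with more than two dividing curves, that violate the UTP as it is defined. Their cablings of slope greater than the contact width do satisfy it, and so are starting points for iterating our theorem.
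\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the \emph{uniform thickness property} for satellite knots in the standard tight $S^3$. Cablings are the satellites whose patterns are periodic braids. Our goal is to extend the closure theorem known for cablings to braids of any dynamical type and with any number of strands.

We recall the definitions of Etnyre and Honda \cite{EH1}. Our slopes are meridians over longitudes, the reciprocals of those in \cite{EH1,L1}. The \emph{contact width} $w(K)$ of a knot type $K$ is the supremum of the dividing slopes of solid tori with convex boundary that represent $K$. A \emph{thickening} of a solid torus is a concentric solid torus containing it. A \emph{standard neighborhood} $N(L)$ of a Legendrian knot $L$ has two dividing curves, of slope $tb(L)$. The knot type $K$ satisfies the UTP if every solid torus representing it thickens to a standard neighborhood of a Legendrian knot with maximal Thurston--Bennequin number $\tbb(K)$. In that case $w(K)=\tbb(K)$. Finally, $K$ is \emph{Legendrian simple} if its Legendrian representatives are determined by $tb$ and the rotation number $r$.

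LaFountain's theorem \cite[Theorem 1.1]{L1} states that the class of Legendrian simple knot types with the UTP is closed under cabling. He proves the UTP for cabling fractions $P/q>w(K)$, and takes the rest from \cite{EH1}. Cablings have since been studied in \cite{L2,ELT,T,CEM,CEMR}. For other patterns, Etnyre and V\'ertesi \cite{EV} relate the Legendrian classification of a satellite to that of its pattern, decompose Legendrian braids into elementary blocks, and treat two-strand braids and Whitehead patterns. Their results concern Legendrian knots, whereas the UTP concerns all solid tori. The proofs of the UTP for cablings use an essential annulus in the exterior of the pattern, and a pseudo-Anosov braid has no such annulus.

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$, $n\geq2$. Let $\Delta$ be the positive half twist and $e(\beta)$ the exponent sum of $\beta$. If the closure of $\beta$ is a knot, $\beta(K)$ denotes the satellite formed with the Seifert framing of $K$. In the framing $t$, the same pattern is the braid $\Delta^{-2t}\beta$.

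\begin{theorem}\label{main}
Let $K$ satisfy the UTP, and put $w=w(K)$. Let $\beta\in B_n$ close to a knot and be conjugate to $\Delta^{2w+1}\gamma$, where $\gamma$ is a positive, possibly trivial, braid. Then:
\begin{itemize}
\item[1.] $\beta(K)$ satisfies the UTP, and $\tbb(\beta(K))=nw+e(\beta)$. The rotation numbers at maximal $tb$ are the numbers $n\,r(L)$, where $L$ represents $K$ and $tb(L)=w$.
\item[2.] If $K$ is Legendrian simple, then so is $\beta(K)$.
\end{itemize}
\end{theorem}

Every braid that closes to a knot satisfies the hypothesis once enough full twists are added. The $(P,q)$ cabling braid satisfies it when $P/q\geq w+\frac12$. Our next result shows that the exponent $2w+1$ in the closure theorem is optimal for every companion, and that the UTP is not preserved by arbitrary braids.

\begin{theorem}\label{sharp}
Let $K$ satisfy the UTP, and put $w=w(K)$.
\begin{itemize}
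\item[1.] If $\beta=\Delta^{2w}\sigma_1^3\sigma_2^5\in B_3$, then $\beta(K)$ is not Legendrian simple.
\item[2.] If $\beta=\Delta^{2w}\sigma_1^{-3}\sigma_2^{-3}\in B_3$, then $\beta(K)$ fails the UTP.
\end{itemize}
\end{theorem}

The proof of part 1 also shows that uniqueness of the maximal representative, asserted in \cite{EV} for all positive braid patterns, requires some additional hypothesis. We do not use that assertion.

It is natural to iterate Theorem \ref{main} beginning with a negative torus knot, as is done for cablings in \cite{L1}. Here some care is needed.

\begin{theorem}\label{torus}
Let $K$ be a negative torus knot, and put $w=\tbb(K)$.
\begin{itemize}
\item[1.] For each odd $m\geq3$ there is a solid torus representing $K$, with $2m$ dividing curves of slope $w$, that does not thicken to a standard neighborhood of a maximal $tb$ Legendrian knot.
\item[2.] Every $(P,q)$ cabling of $K$ with $q\geq2$ and $P/q>w$ is Legendrian simple and satisfies the UTP.
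\end{itemize}
\end{theorem}

Part 1 contradicts \cite[Theorem 1.2]{EH1} as stated. What fails is only the reduction of the number of dividing curves. The assertion about slopes is correct, and we reprove it in Lemma \ref{slope}. The case $P/q<w(K)$ of the cabling theorem involves the same reduction, and we neither use nor decide that case. Theorems \ref{main} and \ref{sharp} are independent of this issue.

Combining Theorems \ref{main} and \ref{torus} with the case $P/q>w(K)$ of \cite[Theorem 1.1]{L1} gives the following.

\begin{corollary}
Let $K_1$ be a negative torus knot and $K_2$ a cabling of $K_1$ with fraction greater than $w(K_1)$. For $i\geq2$ let $K_{i+1}$ be either a cabling of $K_i$ with fraction greater than $w(K_i)$, or a satellite of $K_i$ as in Theorem \ref{main}. Then each $K_i$ with $i\geq2$ is Legendrian simple and satisfies the UTP.
\end{corollary}

We do not determine which individual positive braids without a half twist preserve the class. In particular, we leave open whether it suffices that some power of the braid contain one.

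We use convex surface theory as in \cite{G1,H1,H2}, and Eliashberg's theorems \cite{El} that a tight ball is determined by its boundary foliation and that coorientation-preserving contactomorphisms of $S^3$ are contact isotopic to the identity. In place of the cabling annulus we use integer heights attached to arcs on a convex meridional disc. These are a version of the winding number labels of curve diagrams from braid theory; see \cite{IW}. The key point is that the Bennequin inequality makes them monotone.

In \S2 we develop these heights, and in \S3 we prove Theorem \ref{main}. In \S4 we prove Theorem \ref{sharp}, and in \S5 we prove Theorem \ref{torus}.

\section{Heights of arcs on convex meridional discs}

Our model for a standard neighborhood is $V=S^1\times D^2$ with $\xi=\ker(dz-y\,d\theta)$. We draw $y$ to the right and $z$ upward. The dividing set of a level disc is the vertical diameter $\{y=0\}$. Positive crossings and positive framings both turn counterclockwise as $\theta$ increases. The \emph{twisting} of a Legendrian strand is its contact framing relative to the constant framing $\partial_y$.

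We recall \cite[Corollary 3.2]{EV}. A Legendrian tangle in $[0,1]\times D^2$ that is smoothly an $n$-braid, with endpoints on the dividing sets, is Legendrian isotopic to a concatenation of positive front crossings and \emph{zigzag blocks}. In a zigzag block the top or the bottom strand makes one zigzag, crossing all the other strands negatively. This lowers the twisting of that strand by one. The two kinds of block contribute $+1$ and $-1$ to the rotation number.

Suppose a closed braid with exponent sum $e$ has $c_+$ and $c_-$ blocks of the two kinds. By the satellite formulas \cite{NT}, its image in $N(L)$ has
\begin{equation}\label{inv}
tb=n^2\,tb(L)+e-c_+-c_-,\qquad r=n\,r(L)+c_+-c_-.
\end{equation}
For $n=1$ the decomposition contains the following form of the Bennequin inequality.
\begin{itemize}
\item[(B)] An unknotted Legendrian arc joining the dividing sets at the two ends of $[0,1]\times D^2$ has twisting at most $0$.
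\end{itemize}
By Giroux flexibility and uniqueness of the tight ball, these facts apply to the ball between any two disjoint convex meridional discs of $V$. One uses coordinates that are standard near $\partial V$ and make both dividing sets vertical diameters.

Now let $N\subset\operatorname{int}V$ be a solid torus with convex boundary whose core is a closed $n$-braid. We make no assumption on its dividing curves. By tightness they are not meridians, so we may take the rulings of $\partial N$ to be meridians, and these have negative twisting relative to $\partial N$.

\begin{definition}
A \emph{page} is a convex meridional disc $D$ of $V$ that is level near $\partial V$, meets $N$ in $n$ meridional discs bounded by rulings, and is such that $\Sigma=D\setminus\operatorname{int}N$ is isotopic to a fiber of $V\setminus\operatorname{int}N\to S^1$.

A \emph{comb} $\Lambda$ on $D$ is an isotopy class, relative to fixed endpoints, of disjoint arcs $\lambda_1,\dots,\lambda_{n-1}\subset\Sigma$ that run from the left side of $\partial D$ to the right side and separate the $n$ holes from one another. The arcs are numbered upward.
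\end{definition}

By tightness, the dividing set $\Gamma_D$ of a page is a single arc from the bottom of $D$ to the top. We write $\lambda_0$ and $\lambda_n$ for short horizontal chords near the bottom and the top.

Let $\lambda$ be an arc of a comb, transverse to $\Gamma_D$. Choose coordinates on $D$, standard near $\partial D$, in which $\Gamma_D$ is the vertical diameter and $\lambda$ meets it orthogonally. The \emph{height} $h(p)\in\mathbb Z$ of $p\in\lambda\cap\Gamma_D$ is the total counterclockwise turning of $\lambda$ from its horizontal initial segment to $p$, divided by $\pi$. It is independent of the coordinates. Consecutive heights differ by $\pm1$, and the total turning of $\lambda$ is zero.

Removing a bigon between $\lambda$ and $\Gamma_D$ in $\Sigma$ deletes two points and changes no other height. Since the bigon-free position is unique, its heights occur in every position. Let
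\[
h_-(\Lambda,D)\leq0\leq h_+(\Lambda,D)
\]
be the least and greatest heights on $\lambda_0,\dots,\lambda_n$ in bigon-free position. We call $\Lambda$ \emph{straight} on $D$ if both vanish. This means that each $\lambda_j$ meets $\Gamma_D$ once.

Every comb is the image $g(\Lambda_{\rm std})$ of the comb of horizontal chords under an identification $g$ of the standard $n$-holed disc with $\Sigma$. The braid group acts on the right by $\Lambda\alpha=g\alpha(\Lambda_{\rm std})$.

\begin{lemma}\label{moves}
On any page,
\begin{align*}
h_-(\Lambda\sigma_j)&\geq h_-(\Lambda),&
h_-(\Lambda\Delta)&\geq\min\{0,h_-(\Lambda)+1\},\\
h_+(\Lambda\sigma_j^{-1})&\leq h_+(\Lambda),&
h_+(\Lambda\Delta^{-1})&\leq\max\{0,h_+(\Lambda)-1\}.
\end{align*}
\end{lemma}

\begin{proof}
The comb $\Lambda\sigma_j$ differs from $\Lambda$ only in its $j$th arc. The new arc follows $\lambda_{j-1}$ to the right side of $D$, turns counterclockwise, follows $\lambda_j$ back to the left side, turns clockwise, and follows $\lambda_{j+1}$. The two turns miss $\Gamma_D$. So its heights are those of $\lambda_{j\pm1}$, together with those of $\lambda_j$ raised by one.

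In the same way, the $j$th arc of $\Lambda\Delta$ follows $\lambda_0$, then $\lambda_{n-j}$ backward, and then $\lambda_n$. Its heights are $0$ and those of $\lambda_{n-j}$ raised by one. For $\sigma_j^{-1}$ and $\Delta^{-1}$ the three arcs are followed in the opposite order, and the middle heights are lowered by one. Passing to bigon-free position only deletes heights.
\end{proof}

We now pass to the cover $\mathbb R\times D^2$ of $V$. There the complement of the preimage of $N$ is a product $\mathbb R\times\Sigma$, so a comb on one page determines a comb on every page. Write $D_0<D_1$ if the two pages are disjoint and $D_1$ lies on the side of greater $\theta$. A \emph{wall} between them is a convex surface isotopic to $\lambda_j\times[0,1]$ in this product, with Legendrian edges on $D_0$ and $D_1$, and equal to a plane $\{z=\text{const}\}$ near $\partial V$.

To avoid corners, we extend $V$ in a $\theta$-invariant way to the tight $S^1\times S^2$. We extend pages to spheres and walls to annuli by fixed pieces outside $V$. Each $\lambda_j$ then becomes a closed curve that crosses the dividing circle once more, and the added part of a wall lies in one \emph{outer region} of the complement of its dividing set. Perturbations and Legendrian realizations are made relative to these fixed pieces. Where a wall meets a page, we put both in standard form, so that their dividing sets alternate along the common curve \cite[Lemma 3.10]{H1}.

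\begin{lemma}\label{mono}
Let $W$ be a wall between $D_0<D_1$, and let $p_i\in W\cap\Gamma_{D_i}$ for $i=0,1$. If $p_0$ and $p_1$ lie in the same region of $W\setminus\Gamma_W$, other than the outer one, then $h(p_1)\leq h(p_0)$.
\end{lemma}

\begin{proof}
Join $p_0$ to $p_1$ by an arc $\kappa$ in this region. Both pieces into which $\kappa$ cuts the region border $\Gamma_W$, so we may Legendrian realize it. Since $\kappa$ misses $\Gamma_W$, its contact framing is the framing given by $W$.

Choose product coordinates between the pages in which $W$ is vertical. Compose them with an isotopy of $D^2$, fixed near the boundary, that gives at each end the coordinates used to define heights. Then $W$ meets every level in an arc, and the turning of that arc from its left end is a continuous function on $W$.

The arc $\kappa$ is isotopic in $W$ to an arc transverse to the levels. It is therefore unknotted, and along it the framing given by $W$ turns through the angle $\pi(h(p_1)-h(p_0))$. So $\kappa$ has twisting $\frac12(h(p_1)-h(p_0))$, and (B) gives the result.
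\end{proof}

\begin{lemma}\label{between}
For pages $D_0<D_1$ and any comb $\Lambda$, there is a page $D$ with $D_0<D<D_1$ and
\[
h_-(\Lambda,D_1)\leq h_-(\Lambda,D),\qquad h_+(\Lambda,D)\leq h_+(\Lambda,D_0).
\]
\end{lemma}

\begin{proof}
Legendrian realize $\Lambda$ in bigon-free position on parallel copies of $D_0$ and $D_1$, working in the complement of $N$. Join corresponding arcs by disjoint walls $W_j$.

No $W_j$ has a closed dividing curve. Contractible ones are excluded by tightness, and essential ones by the outer region. Hence $W_j$ has a core curve, level outside $V$, that crosses each dividing arc running from $D_0$ to $D_1$ once and meets no other. Legendrian realize this curve, and call its part in $V$ $\lambda_j'$. The curve bounds a disc transverse to $W_j$, so by tightness it has negative twisting relative to $W_j$.

Take a smooth fiber between $D_0$ and $D_1$ that meets each $W_j$ transversely in $\lambda_j'$ and meets $\partial N$ in rulings. All these curves have negative twisting, so we can perturb the fiber relative to them and obtain a page $D$.

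Let $p\in\lambda_j'\cap\Gamma_D$. It lies between two consecutive dividing arcs of $W_j$ that run from $D_0$ to $D_1$. Its region is not the outer one, which the core curve visits only once. This region reaches both edges of $W_j$. By alternation it contains points $p_0\in\Gamma_{D_0}$ and $p_1\in\Gamma_{D_1}$. Applying Lemma \ref{mono} to the two halves of $W_j$ gives
\[
h_-(\Lambda,D_1)\leq h(p_1)\leq h(p)\leq h(p_0)\leq h_+(\Lambda,D_0).
\]
These bounds persist when bigons are removed.
\end{proof}

\section{Braiding with a half twist preserves simplicity and the UTP}

For a positive braid word $\alpha$, let $x_\alpha\subset V$ be the Legendrian closed braid whose front spells $\alpha$ and has no cusps. We compose braids as mapping classes, so the rightmost letter is traversed first.

\begin{proposition}\label{pattern}
Let $\alpha=\Delta\gamma$ close to a knot, with $\gamma$ positive. Every solid torus $N\subset\operatorname{int}V$ whose core is smoothly isotopic to $x_\alpha$ thickens in $V$ to a standard neighborhood of a Legendrian knot $x$. Moreover, some contactomorphism of $V$, equal to the identity near $\partial V$, takes $x$ to $x_\alpha$ or to an iterated stabilization of it.
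\end{proposition}

\begin{proof}
Replace $N$ by a thickening with convex boundary whose dividing set meets a meridian as few times as possible. Let $\tau$ be the positive generator of the deck group of $\mathbb R\times D^2$. A page between $D$ and $\tau D$ projects to an embedded page of $V$.

Choose a comb $\Lambda$ for which the monodromy is exactly $\alpha$. Thus, for every page $D$ and every braid $\eta$,
\begin{equation}\label{deck}
h_\pm(\Lambda\eta,\tau D)=h_\pm(\Lambda\alpha\eta,D).
\end{equation}
Since $\Delta^2$ is central, the same holds with $\Lambda\Delta^{-2k}$ in place of $\Lambda$. The proof has four steps.

\smallskip
\textbf{Step 1:} \emph{We may assume that $\Lambda$ is straight on some page.}

Take any page $D$. By Lemma \ref{moves}, after replacing $\Lambda$ by $\Lambda\Delta^{-2k}$ with $k$ large, we have $h_+(\Lambda,D)=0$. By \eqref{deck} and the same lemma,
\[
h_-(\Lambda,\tau D)=h_-(\Lambda\Delta\gamma,D)\geq h_-(\Lambda\Delta,D)\geq\min\{0,h_-(\Lambda,D)+1\}.
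\]
Suppose $h_-(\Lambda,D)<0$. Then Lemma \ref{between}, applied to $D<\tau D$, gives a page on which $h_+$ is still $0$ and $h_-$ is strictly larger. After finitely many repetitions we reach a page $D_0$ on which $\Lambda$ is straight.

\smallskip
\textbf{Step 2:} \emph{$N$ is a standard neighborhood.}

On $D_0$, the curve that surrounds the first hole by following $\lambda_0$ and $\lambda_1$ meets $\Gamma_{D_0}$ twice. Legendrian realize it, and pass through it a convex torus parallel to $\partial N$. This torus bounds a thickening of $N$ whose dividing set meets a meridian twice. By minimality the same holds for $N$. So $\partial N$ has two longitudinal dividing curves, and $N$ is a standard neighborhood of a Legendrian knot $x$ \cite[Proposition 4.3]{H1}.

\smallskip
\textbf{Step 3:} \emph{The crossings of $\alpha$ can be separated by pages.}

Write $\alpha=s_l\cdots s_1$ as a product of Artin generators, and put $\Lambda_i=\Lambda s_1^{-1}\cdots s_i^{-1}$. Then $\Lambda_0$ is straight on $D_0$. By \eqref{deck}, $\Lambda_l$ is straight on $D_l=\tau D_0$.

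Suppose that $i<l$ and that $\Lambda_{i-1}$ is straight on a page $D_{i-1}<D_l$. Since
\[
\Lambda_i=\Lambda_{i-1}s_i^{-1}=\Lambda_l\,s_l\cdots s_{i+1},
\]
Lemma \ref{moves} gives $h_+(\Lambda_i,D_{i-1})=0$ and $h_-(\Lambda_i,D_l)=0$. By Lemma \ref{between}, $\Lambda_i$ is straight on a page $D_i$ between $D_{i-1}$ and $D_l$. We obtain pages $D_0<D_1<\dots<D_l$ with $\Lambda_i$ straight on $D_i$. In coordinates that straighten the dividing sets, the braid between $D_{i-1}$ and $D_i$ is the single crossing $s_i$.

\smallskip
\textbf{Step 4:} \emph{Identification of $x$.}

The pages cut $N$ into standard balls. We may therefore take $x$ to cross each $D_i$ at $n$ points of $\Gamma_{D_i}$, along flow lines of a transverse contact vector field.

If $s_i=\sigma_j$, then $\Lambda_{i-1}$ and $\Lambda_i$ share every arc but the $j$th. Join the shared arcs by walls between $D_{i-1}$ and $D_i$. Each extended wall has two dividing endpoints on each edge. As in Lemma \ref{between}, its core has negative twisting. So its dividing set consists of two arcs running from edge to edge on either side of the outer region. This is the dividing set of a plane $\{z=\text{const}\}$ in the model.

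By Giroux flexibility, we may give the pages and these walls the characteristic foliations of the model surfaces $\{\theta=\text{const}\}$ and $\{z=\text{const}\}$. They cut $V$ into tight balls. Hence a contactomorphism of $V$, equal to the identity near $\partial V$, takes them to the model surfaces.

Each of the balls now contains either one unknotted strand of $x$, or two strands forming one positive half twist. A single strand is a stabilization of the straight strand, by the case $n=1$ of the block decomposition. A positive half twist is a stabilization of a single front crossing \cite[Proposition 4.8]{ENV}. Here the number of stabilizations may be zero. Reassembling the balls gives a stabilization of $x_\alpha$.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
Let $L$ be a Legendrian representative of $K$ with $tb(L)=t\leq w$. Let $\beta(L)$ be the image in $N(L)$ of the cuspless front of the positive braid $\Delta^{2(w-t)+1}\gamma$. It represents $\beta(K)$, and \eqref{inv} gives
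\begin{equation}\label{invL}
tb(\beta(L))=n\,tb(L)+e(\beta),\qquad r(\beta(L))=n\,r(L).
\end{equation}

Let $N$ represent $\beta(K)$. It lies in a solid torus representing $K$ in which its core is the closure of $\beta$. By the UTP, that solid torus thickens to some $N(L)$ with $tb(L)=w$. In the contact framing of $L$ the pattern is conjugate to $\Delta\gamma$, so Proposition \ref{pattern} applies.

The contactomorphism it provides extends by the identity to $S^3$, where it is contact isotopic to the identity. So $N$ thickens to a standard neighborhood of a stabilization of a knot Legendrian isotopic to $\beta(L)$. A standard neighborhood is contact isotopic into any neighborhood of its core, so this one thickens further to a standard neighborhood of the destabilized knot.

By \eqref{invL}, all the knots $\beta(L)$ with $tb(L)=w$ have Thurston--Bennequin number $nw+e(\beta)$. Taking $N$ to be a neighborhood of a Legendrian knot, we see that every Legendrian representative of $\beta(K)$ is a stabilization of one of them. This proves part 1.

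Let $tb(L)=w$, and let $S_\pm$ denote stabilization. The knot $\beta(S_\pm^kL)$ lies in $N(L)$ with the same pattern as $\beta(L)$, so by the above it is a stabilization of $\beta(L)$. Comparing invariants gives
\begin{equation}\label{stab}
\beta(S_\pm^kL)=S_\pm^{nk}\beta(L).
\end{equation}

Now let $K$ be Legendrian simple. Suppose $S_+^aS_-^b\beta(L)$ and $S_+^{a'}S_-^{b'}\beta(L')$ have the same invariants, where $tb(L)=tb(L')=w$. We may assume $r(L')-r(L)=2k\geq0$. Then $a=a'+nk$ and $b'=b+nk$. Simplicity of $K$ gives $S_+^kL=S_-^kL'$. By \eqref{stab}, both knots equal $S_+^{a'}S_-^b\beta(S_+^kL)$. This proves part 2.
\end{proof}

\section{Braided satellites that are non-simple or fail the UTP}

Traces of $3$-braids will refer to the representation
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
We first prove part 1 of Theorem \ref{sharp}.

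\begin{proof}
Fix $L$ with $tb(L)=w$. Let $x,x'\subset N(L)$ be the cuspless fronts of $\sigma_1^3\sigma_2^5$ and $\sigma_2^3\sigma_1^5$. These braids are conjugate by $\Delta$. So both knots represent $\beta(K)$, and both have $tb=9w+8$ and $r=3r(L)$. We show that they are not Legendrian isotopic.

Call a solid torus containing $x$ a \emph{companion} if it is smoothly isotopic to $N(L)$ relative to $x$. Call it \emph{standard} if it has two dividing curves of slope $w$. In a standard companion we use pages for a thin standard neighborhood of $x$. The coorientation of $\xi$ orients the dividing arc of a page, so cutting along the page gives a well-defined element of $B_3$.

By \eqref{inv} and the value of $tb(x)$, no zigzag block can occur, however we cut along pages. Thus every page gives a positive word, and two disjoint pages give words $uv$ and $vu$.

Call a standard companion \emph{good} if some page gives a cyclic rotation of $\sigma_1^3\sigma_2^5$. No braid relation applies to such a rotation, so it is the only positive word for its braid \cite{Ga}. By isotopy discretization \cite{H3}, any two pages are joined by a sequence of pages in which consecutive ones are disjoint. So every page of a good companion gives such a rotation. Also, if two standard companions are nested, the layer between them is $I$-invariant, and one is good exactly when the other is.

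\smallskip
\textbf{Claim:} \emph{Every companion $U$ with convex boundary contains a standard companion.}

By the UTP, $U$ lies in a standard companion $V$. Let $s\leq w$ be the slope of $\partial U$. The threefold cyclic cover of $V$ is tight, and in it $x$ lifts to three cores of the lift of $U$, each with twisting $0$. The lift of $\partial U$ has slope $3(s-w)$ in the product framing. The twisting of a core cannot exceed the boundary slope, so $s=w$.

Take a page $D$ of $V$ that meets $\partial U$ in a ruling. The layer $V\setminus\operatorname{int}U$ is nonrotative, so it is $S^1$-invariant with its intersection with $D$ as a section \cite[\S5]{H1}. Through any point of $\Gamma_D$ in this layer there is therefore a Legendrian longitude $\ell$ with twisting $0$.

All strands of the $4$-braid $x\cup\ell$ have twisting $0$, so its decomposition has only positive crossings. Since $\ell$ is parallel to $\partial V$, it has linking number zero with $x$ in the product framing, and hence takes part in no crossing. As $x$ is connected, the three points of $x\cap D$ lie on the same side of $\ell$ along $\Gamma_D$. This holds for every $\ell$, so the three points lie on one arc of $\Gamma_D\cap U$.

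If $\Gamma_D\cap U$ has more than one arc, then one of its outermost arcs misses $x$. This gives a bypass in $U\setminus x$ that lowers the number of dividing curves of $\partial U$. Repeating the argument proves the claim.

\smallskip
The standard companions inside $U$ all lie in one standard companion $V$. So they are either all good or all not good. Two nested convex companions give the same answer, by the claim. Since $N(L)$ is good, isotopy discretization for tori shows that every standard companion is good.

Suppose now that a contact isotopy takes $x'$ to $x$. The braid $\sigma_1^3\sigma_2^5$ has trace $-13$, so it is pseudo-Anosov and its exterior in the solid torus is hyperbolic. The knot $K$ is nontrivial, since the unknot fails the UTP. By uniqueness of the JSJ decomposition, the image of $N(L)$ is a standard companion of $x$. One of its pages gives the word $\sigma_2^3\sigma_1^5$, which is a contradiction.
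\end{proof}

We now prove part 2 of Theorem \ref{sharp}.

\begin{proof}
Put $\alpha=\sigma_1^{-3}\sigma_2^{-3}$. By the UTP for $K$, every Legendrian representative of $\beta(K)$ lies in some $N(L)$ with $tb(L)=w$, as a closed braid conjugate to $\alpha$. By \eqref{inv} it has
\[
tb=9w-6-c_+-c_-,\qquad tb+r=9w-6+3r(L)-2c_-.
\]
The two zigzag blocks represent $\sigma_1^{-1}\sigma_2^{-1}$ and $\sigma_2^{-1}\sigma_1^{-1}$. Each $\sigma_i^{-1}$ is the product of a positive crossing and one block of either kind. So there is a representative with $c_-=0$ in every such $N(L)$, and every representative that maximizes $tb+r$ has $c_-=0$. On the other hand, $\alpha$ is conjugate to
\[
(\sigma_1^{-1})(\sigma_1^{-1}\sigma_2^{-1})(\sigma_2^{-1})(\sigma_2^{-1}\sigma_1^{-1}),
\]
so every representative that maximizes $tb$ has $c_++c_-\leq4$.

Suppose $\beta(K)$ satisfies the UTP. Then a representative maximizing $tb+r$ destabilizes to one maximizing $tb$, and destabilization does not lower $tb+r$. The resulting knot has $c_-=0$ and $c_+\leq4$.

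Put $\delta=\sigma_1\sigma_2$. Conjugating by $\Delta$ if necessary, we find that $\alpha$ is conjugate to a product of $c_+$ copies of $\delta^{-1}$ and $2c_+-6$ positive generators. Conjugation by $\delta$ cyclically permutes $\sigma_1$, $\sigma_2$ and $\sigma_0=\sigma_2^{-1}\sigma_1\sigma_2$. Also $\delta^{-1}\sigma_i=\sigma_{i+1}^{-1}$, with indices mod $3$. Hence $\alpha$ is conjugate to $\delta^{-3}\sigma_i^{-1}\sigma_j$ for some $i$ and $j$. This braid has trace $-2$ or $-3$, whereas $\alpha$ has trace $-7$.
\end{proof}

\section{Negative torus knots and their cablings}

Let $K$ be the $(-a,b)$ torus knot, where $a>b\geq2$. Its genus satisfies $2g-1=ab-a-b$. By \cite{EH2}, it is Legendrian simple, $w=\tbb(K)=-ab$, and $|r(L)|\leq a-b$ whenever $tb(L)=w$.

We will use Giroux's semi-local Bennequin inequality \cite[Proposition 4.10]{G2}. Let $F$ be a closed surface, and give $F\times\mathbb R$ a tight $\mathbb R$-invariant contact structure with dividing set $\Gamma$. Then a Legendrian curve isotopic to a simple closed curve $C\subset F\times\{0\}$ has twisting at most $-\frac12 i(\Gamma,C)$ relative to the surface framing, where $i$ is the geometric intersection number.

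We first prove part 1 of Theorem \ref{torus}.

\begin{proof}
The circle action $(z_1,z_2)\mapsto(e^{iat}z_1,e^{-ibt}z_2)$ preserves the standard contact structure on $S^3\subset\mathbb C^2$, and its regular orbits represent $K$. The quotient is a sphere with cone points of orders $a$ and $b$. The Legendrian orbits lie over the circle $c=\{a|z_1|^2=b|z_2|^2\}$, which separates the cone points.

Join the cone points by an embedded arc that crosses $c$ transversely $m$ times, and let $E$ be a thin disc around this arc. Let $Y$ be the preimage of $E$, and let $N$ be the complementary solid torus. Then $N$ represents $K$, and $\partial N$ is convex with $2m$ dividing curves of slope $w$. The $m$ arcs of $c\cap E$ cut $E$ into rectangles and two half-discs, and each half-disc contains a cone point.

Choose $\zeta\neq0$ so that the orbit $\{z_1^b+\zeta\bar z_2^a=0\}$ lies inside $N$. The set $F\subset Y$ on which $z_1^b+\zeta\bar z_2^a$ is real and positive is a Seifert surface transverse to the orbits. It is an $ab$-fold cover of $E$, branched at the cone points. The action identifies the infinite cyclic cover of $Y$ with $F\times\mathbb R$, carrying an $\mathbb R$-invariant contact structure. The dividing set $\Gamma_F$ is the preimage of $c\cap E$ and consists of $abm$ arcs. The two half-discs lift to $2a$-gons and $2b$-gons, so no arc of $\Gamma_F$ is boundary-parallel.

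Extend the invariant structure over the double of $F$, with dividing set the double of $\Gamma_F$. This is possible because every region of the added half borders the dividing set. No dividing curve of the double is contractible, so the extension is tight by Giroux's criterion. Moreover, the dividing set meets $\partial F$ minimally, in $2abm$ points. By the semi-local inequality, every Legendrian curve in $Y$ that is isotopic in $Y$ to $\partial F$ has $tb\leq-abm$.

If $N$ thickened to a standard neighborhood of slope $-ab$, a ruling of slope $0$ on its boundary would be such a curve with $tb=-ab$. This is impossible for $m\geq3$.
\end{proof}

For part 2 we need the edge-rounding calculation of \cite{EH1} and \cite[\S4]{L1}, which we state as follows. Let $R$ be a thickened torus with convex boundary. Let $A\subset R$ be a convex annulus joining rulings of class $f=(P,q)$ on the two boundary tori, with $2T>0$ dividing arcs, all running from edge to edge. Let $v_1$ and $v_2$ be half the classes of the inner and outer dividing sets, written as $(\text{meridians},\text{longitudes})$. Orient them so that $\det(f,v_i)=T$, and write $v_2-v_1=jf$. Then the dividing set of the solid torus $R\setminus N(A)$ meets a meridian $2|j+1|$ times and has slope
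\begin{equation}\label{round}
Pq-\frac{T}{j+1}.
\end{equation}

The next lemma and its proof are due to Etnyre and Honda \cite{EH1}. We include the proof to show that it is unaffected by the example above.

\begin{lemma}\label{slope}
We have $w(K)=w$, and every solid torus representing $K$ thickens to one with convex boundary of slope $w$.
\end{lemma}

\begin{proof}
Let $\partial N$ be convex of slope $s\neq w$, with rulings of slope $w$ that meet the dividing set $2T$ times. If $s>w$, shrink $N$ so that it has two dividing curves of slope $w+1/k$; then $T=1$. If $s<w$, thicken $N$ so as to minimize $T$, and suppose that we have not reached slope $w$.

Make the essential annulus in the exterior of $N$ convex. All its dividing arcs run from edge to edge, since otherwise its core would lie on a thickening of $N$ with smaller $T$. In the case $s>w$ that thickening would have slope $w$, which tightness forbids.

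The annulus cuts the exterior into two unknotted solid tori $V_1$ and $V_2$. In the coordinates of the Heegaard torus their boundary slopes satisfy $s_1\leq s_2<0$. Every slope in $(-\infty,s_1)$ occurs in $V_1$, and every slope in $(s_2,0)$ occurs in $V_2$. The layer $R$ between them is the union of $N$ and a neighborhood of an annulus $A$ as above. Put $\rho=-a/b$. By \eqref{round}, $s>w$ exactly when $s_1<\rho<s_2$.

Suppose $s>w$. Since $T=1$, the layer $R$ consists of two basic slices meeting at slope $\rho$. They have opposite signs, because the relative Euler class vanishes on $A$. But $R$ lies in a single basic slice whose boundary slopes are the Farey parents of $\rho$, so the signs agree. This contradiction proves $w(K)=w$.

So $s<w$, and $V_1$ or $V_2$ contains a convex torus of slope $\rho$. A Legendrian divide of that torus lies on a thickening of $N$ with slope $w$, contrary to our supposition.
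\end{proof}

We now prove part 2 of Theorem \ref{torus}.

\begin{proof}
A cabling of a Legendrian simple knot type with $P/q>\lceil w(K)\rceil$ is Legendrian simple \cite[Theorem 1.1]{CEM}. In view of Lemma \ref{slope}, it remains to prove the UTP.

Let $N$ represent the cabling. By Lemma \ref{slope}, it lies as a $(P,q)$ cable in a solid torus $V$ representing $K$ with $2m$ dividing curves of slope $w$. Choose $V$ so that $m$ is minimal. The tight structures on $V$ correspond bijectively to the chord diagrams $C$ on a convex meridional disc \cite{H2}. Let $\epsilon$ be the number of positive regions of $C$ minus the number of negative ones. We show that $m>1$ would force both $\epsilon=0$ and $\epsilon\neq0$.

\smallskip
\textbf{Step 1:} \emph{If $m>1$, then $\epsilon=0$.}

Let $F$ be a convex Seifert surface bounded by a ruling of $\partial V$. It has no boundary-parallel dividing arc, since the resulting bypass would lower $m$. So every disc region of $F$ borders at least two dividing arcs, which gives
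\[
|r(\partial F)|=|\chi(F_+)-\chi(F_-)|\leq-\chi(F)=ab-a-b.
\]
The rotation number of a ruling or divide on $\partial V$ is linear in its homology class (compare \cite[Lemma 2.2]{EH1}). Hence $r(\partial F)=r(L_0)\pm w\epsilon$, where $L_0$ is a divide. If $\epsilon\neq0$, this has absolute value at least $ab-(a-b)$, which is a contradiction.

\smallskip
\textbf{Step 2:} \emph{Cutting $V$ along an annulus.}

We follow \cite[\S2]{L1}. Let $L$ be a Legendrian core of $V$, isotopic in $V\setminus N$ to the exceptional fiber of the cable space, with $t=tb(L)$ maximal. Let $A\subset V\setminus N$ be a convex annulus joining $(P,q)$ rulings of $\partial N(L)$ and $\partial V$.

There is no bypass on the $N(L)$-edge of $A$. Indeed, since $P/q>w$, such a bypass would raise $t$ if $t<w$, and would produce a slope greater than $w$ if $t=w$. If $m>1$, minimality of $m$ excludes a bypass on the other edge. If $m=1$, counting endpoints does so. Hence all dividing arcs of $A$ run from edge to edge, and
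\[
T=P-qt=m(P-qw).
\]
In the notation of \eqref{round} we have $v_1=(t,1)$ and $v_2=(mw,m)$, so $j=(m-1)/q$. The solid torus $U=V\setminus(N(L)\cup N(A))$ is a thickening of $N$. If it has $2d$ dividing curves, then $d\leq j+1$.

\smallskip
\textbf{Step 3:} \emph{If $m>1$, then $\epsilon\neq0$.}

In this case $0<d<m$. Choose a circle action on $V$ with regular orbits of class $(P,q)$ that preserves $N(L)$ and $A$. We may arrange that the dividing sets of $\partial V$, $\partial N(L)$ and $A$ meet each orbit on these surfaces in $2T$ equally spaced points. Let $\psi$ be the rotation through $d/T$ of a full turn. It preserves these dividing sets and the signs of the regions.

On $\partial U$, the map $\psi$ shifts the $2d$ dividing curves by $2d$ places, so it preserves each of them. Thus $\psi|_U$ is isotopic to the identity through diffeomorphisms that preserve the dividing set, and so it preserves the isotopy class of $\xi|_U$. The tight structure on $N(L)$ is unique. Therefore $\psi$ preserves the isotopy class of $\xi|_V$.

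On $\partial V$, the map $\psi$ shifts the $2m$ dividing curves by $2d$ places. So $C$ is invariant under a sign-preserving rotation of some order $k\geq2$. Such a rotation fixes one vertex of the tree dual to $C$ and permutes the others freely. Hence $\epsilon\equiv\pm1\pmod k$, and $\epsilon\neq0$.

\smallskip
Steps 1 and 3 show that $m=1$. Then $j=0$, and by \eqref{round} the solid torus $U\supset N$ is a standard neighborhood of a Legendrian knot with $tb=Pq-(P-qw)$. This number does not depend on $N$. It is therefore the maximal Thurston--Bennequin number of the cabling, and the cabling satisfies the UTP.
\end{proof}

\end{document}
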